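\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dv}{\operatorname{div}}

\title{Sparse recovery of chaotic network dynamics\\ from a single orbit of optimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the identification of a high-dimensional deterministic dynamical system from one
orbit, when each of its equations combines $s$ out of $p$ candidate functions. Two classes of
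networks are treated: expanding networks, whose coupling need not be small, and weakly coupled
copies of an arbitrary hyperbolic attractor of a map or a differential equation. Our main
result is that the library matrix has the robust null space property after $O(s\ln(ep/s))$
steps. This order is optimal, and the constants depend neither on the number of nodes nor on
the graph. Basis pursuit therefore recovers all the equations exactly, and the Lasso attains
the $l_1$ rate familiar from independent data. For these networks this answers a question of
Schaeffer, Tran and Ward. The best earlier guarantee needs $O(s^2\ln p)$ steps, exponential
mixing, and an invariant measure close to a product. We assume no statistical property of the
network. The proof rests on a dimension-free small-ball inequality along the orbit, obtained
by integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction}

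Inferring equations of motion from measured time series is a recurring task in physics,
biology and engineering. A widely used approach writes down a large library of candidate terms
and lets sparse regression select the few that are present \cite{Wang,BPK}. For a network of
interacting units, the selected terms also reveal the interaction graph. The library grows
polynomially with the number of units, whereas the record is often short. One would therefore
like its length to scale with the number of active terms, and only logarithmically with the
size of the library.

For systems driven by noise, guarantees of this type are well developed \cite{BIM,BM}. They
rely on the fresh randomness that enters at every step. A deterministic system has no such
input, since the whole record is a function of its first point.

Consider a network of $N$ nodes with states in $\R^q$ or in the torus
$\T^q=(\R/2\pi\mathbb Z)^q$, evolving by
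\begin{equation}\label{model}
x_{t+1}=T_t(x_t),\qquad x_t=(x_{t,1},\dots,x_{t,N}).
\end{equation}
The map $T_t$ may be the time-$\Delta$ map of a differential equation. We are given a library
of $p$ functions $\phi_a$, and write $f_c=\sum_a c_a\phi_a$. We observe $x_0,\dots,x_{n-1}$
together with responses
\begin{equation}\label{response}
y_t=f_c(x_t)+e_t ,
\end{equation}
where $e_t$ is a measurement error. Typically $y_t$ is a coordinate of the next state or of the
velocity, so that $f_c$ is one of the governing equations. The unknown vector $c$ has at most
$s$ non-zero entries.

Schaeffer, Tran and Ward \cite{STW} proved that $c$ can be recovered from $O(s\ln p)$
experiments restarted at independent random points. They observed numerically that one chaotic
trajectory often suffices, and left the corresponding theory open \cite[Section 4]{STW}. Among
the obstacles they mention is that the unknown vector itself generates the measurement matrix.

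Several partial results are known. Tran and Ward \cite{TW} treat three-dimensional chaotic
systems, and Ho et al.\ \cite{HSTW} treat dependent data; both work with more samples than
library terms. Krahmer, K\"uhn and Sissouno \cite{KKS} consider a single circle map, with
samples drawn from its invariant measure. Cyclic symmetry and random initial data are exploited
in \cite{STWZ}, and qualitative identifiability from a chaotic orbit is studied in \cite{Shu}.

The work closest to ours is that of Pereira, Roque dos Santos and van Strien \cite{PRS}. They
assume that the network is exponentially mixing and that its physical measure is close to a
product measure. After orthonormalising the library with respect to that product, they prove
exact recovery from an orbit of length of order $s^2\ln p$. These statistical hypotheses are
hard to verify uniformly in $N$, since large coupled systems can undergo phase transitions
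\cite{BK,BL}.

We settle the single-orbit question for two classes of uniformly hyperbolic networks. The first
consists of expanding networks, with no smallness condition on the coupling beyond expansion
itself. The second consists of weakly coupled copies of a hyperbolic attractor, in discrete or
continuous time. Suppose that the initial point is randomised at a scale $\rho$. In both classes
we show that
\[
n\ \ge\ K\big(s\ln(ep/s)+\ln(1/\rho)\big)
\]
observations suffice for basis pursuit to recover every $s$-sparse vector, with probability at
least $1-e^{-n/K}$. The constant $K$ does not depend on $N$ or on the graph. No matrix with a
smaller order of rows than $s\ln(ep/s)$ has this property. We use no invariant measure, no decay
of correlations and no orthonormalisation.

Our strategy is to prove only a lower bound for $|f_h(x_t)|$, rather than convergence of time
averages. This is the small-ball method of \cite{Men,LM}, which was used for noise-driven
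systems in \cite{Sim}. Here expansion replaces the noise. It keeps two logarithmic derivatives
of the law of $x_t$ bounded along the expanding directions, even after that law is reweighted by
a function of the past. Integration by parts then shows that $f_h(x_t)$ is rarely small compared
with its Taylor coefficients.

Several ingredients have precedents. Invariant classes of densities with bounded logarithmic
derivatives are used for large coupled systems in \cite{ETT}, and reweighted densities on
unstable curves are used for exponential moments in \cite{DL}. The passage through a chain of
derivatives follows Kane's treatment of Gaussian polynomials \cite{Kane}. The variance identity
for a divergence is standard in Malliavin calculus \cite{Nua}. The reduction to finitely many
sparse vectors is Maurey's argument, as in \cite{LM,Oli}.

Sections \ref{ss:notation} and \ref{ss:ass} fix the notation and the assumptions. The recovery
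theorems are stated in Section \ref{s:main}, and the small-ball inequality behind them in
Section \ref{s:sb}. Section \ref{s:ex} gives examples, and Section \ref{s:concl} discusses what
remains open. The proofs are collected in Section \ref{s:proofs}.

\subsection{Notation}\label{ss:notation}

We put $d=qN$ and $\|f\|_n^2=n^{-1}\sum_{t<n}f(x_t)^2$. For a set $S$ of indices, $h_S$ is the
restriction of the vector $h$ to $S$. The norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ of an
array are taken entrywise. For a matrix, $\|\cdot\|_\op$ is the operator norm and $M^+$ is the
pseudo-inverse.

For an array $Y$ with $k\ge1$ indices we use the Schur norm
\[
\|Y\|_*=\max_{1\le l\le k}\ \max_{i_l}\ \sum_{(i_j)_{j\ne l}}|Y_{i_1\dots i_k}| .
\]
For a vector this is the supremum norm. For a matrix it is the largest absolute row or column
sum. Write $Y\cdot Z$ for a contraction of one index of $Y$ with one index of $Z$. Whenever the
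result has at least one index, the following hold.
\begin{itemize}
\item[(S1)] $\|Y\cdot Z\|_*\le\|Y\|_*\|Z\|_*$, and a trace over two indices does not increase
the Schur norm.
\item[(S2)] If $Y$ has at least two indices, then $\|Y\cdot Z\|_2\le\|Y\|_*\|Z\|_2$. In
particular $\|Y\|_\op\le\|Y\|_*$ for matrices.
\end{itemize}
The first follows by summing one factor at a time, and the second is Schur's test.

If $D=(D_1,\dots,D_d)$ is a family of vector fields and $g$ is array-valued, then $Dg$ is the
array with one additional index, and $D^mg$ is defined by iteration. The coordinate fields are
denoted by $\nabla$. Their orthogonal projections onto the tangent spaces of an immersed
manifold $\Sigma$ are denoted by $\nabla_\Sigma$. Smooth means $C^\infty$. The letter $C$ stands
for constants that do not depend on $N,p,s,n,t,\rho$ or on the coefficient vectors.

\subsection{Assumptions}\label{ss:ass}

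Each of our two settings comes with a set $\U$ of node states, a compact set
$\Lambda\subset\U$, and a manifold $W(z)$ through every $z\in\Lambda$. For $z\in\Lambda^N$ we
write $\Omega_z=\prod_jW(z_j)$.

\subsubsection{Assumptions for expanding networks}

Here $\U=\Lambda=W(z)=\T^q$.

\begin{assumption}\label{A:exp}
The maps $T_t:\T^d\to\T^d$ are smooth. There are $\theta<1$ and $B$ such that, everywhere and
for all $t$,
\[
\|(\nabla T_t)^{-1}\|_*\le\theta,\qquad \|\nabla^2T_t\|_*\le B,\qquad \|\nabla^3T_t\|_*\le B .
\]
\end{assumption}

\subsubsection{Assumptions for networks of hyperbolic attractors}

Here $\U$ is an open subset of $\R^q$ or $\T^q$ with compact closure, and $F$ is the map of an
isolated node.

\begin{assumption}\label{A:hyp}
The map $F$ is a smooth diffeomorphism from a neighbourhood of $\overline\U$ onto its image, and
$F(\overline\U)\subset\U$. Over $\Lambda=\bigcap_{k\ge0}F^k(\overline\U)$ there is a continuous
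invariant splitting $\R^q=E^u\oplus E^{cs}$ with $E^u\neq0$. For some $C_0$, some
$1\le\mu_1<\mu_2$ and all $k\ge0$,
\[
\|\nabla F^k v\|_2\le C_0\mu_1^k\|v\|_2\ \text{ on }E^{cs},\qquad
\|\nabla F^k v\|_2\ge C_0^{-1}\mu_2^k\|v\|_2\ \text{ on }E^u .
\]
\end{assumption}

This covers all hyperbolic attractors with a non-trivial unstable direction, both of
diffeomorphisms and of flows sampled at a fixed step. We let $W(z)$ be the strong unstable
manifold of $z$, and we use the following classical facts \cite{HPS}. Each $W(z)$ is a complete,
smoothly immersed manifold, tangent to $E^u$ and contained in $\Lambda$. One has
$F(W(z))=W(F(z))$, and $W(y)=W(z)$ for $y\in W(z)$. Local pieces of $W(z)$ depend continuously
on $z$ in every $C^k$ topology.

Let $\mathbf F(x)=(F(x_1),\dots,F(x_N))$ be the uncoupled map. The numbers $\varepsilon$ and
$k_0$ below are specified in Theorem \ref{T:hyp}.

\begin{assumption}\label{A:weak}
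The maps $T_t$ are smooth, and $\|\nabla^k(T_t-\mathbf F)\|_*\le\varepsilon$ on $\U^N$ for all
$t$ and $0\le k\le k_0$.
\end{assumption}

\subsubsection{Assumptions on the library and the initial point}

Fix an interaction order $r\ge1$ and functions $\varphi_1,\dots,\varphi_Q$ of the state of one
node. For $A\subset\{1,\dots,N\}$ with $|A|\le r$ and $b\in\{1,\dots,Q\}^A$, put
\[
\phi_{(A,b)}(x)=\prod_{j\in A}\varphi_{b_j}(x_j),
\]
the empty product being $1$. The library is any collection of $p$ such functions. Polynomial
and trigonometric libraries of bounded degree have this form.

\begin{assumption}\label{A:lib}
The $\varphi_b$ are smooth near $\overline\U$, and $|\varphi_b|\le1/(10r)$ on $\U$. For every
$z\in\Lambda$ and every $\alpha\in\R^Q\setminus\{0\}$, the restriction of
$\sum_b\alpha_b\varphi_b$ to $W(z)$ has a non-zero derivative of some positive order at $z$.
\end{assumption}

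\begin{remark}\label{R:lib}
The bound $1/(10r)$ is a choice of units. It amounts to weighting the $l_1$ norm by the order of
the interaction, in the spirit of \cite{RW}, and requires no knowledge of the dynamics.

Suppose that the $\varphi_b$ are analytic, and that the $W(z)$ are analytic and dense in
$\Lambda$. The second condition then says only that $1,\varphi_1,\dots,\varphi_Q$ are linearly
independent on $\Lambda$. Without such independence, the coefficients are not identifiable even
for one isolated node.
\end{remark}

\begin{assumption}\label{A:init}
We have $x_0=\omega+w$. Here $w$ is deterministic, with $\|w\|_\infty\le\varepsilon$ in the
second setting. For some $z\in\Lambda^N$, the point $\omega$ has a smooth density $e^{-V}$ with
respect to the Riemannian volume of $\Omega=\Omega_z$. For some $\rho\in(0,1]$,
\[
\|\nabla_\Omega V\|_\infty\le B/\rho,\qquad \|\nabla^2_\Omega V\|_\op\le B/\rho^2 .
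\]
\end{assumption}

\begin{remark}
On the torus, the uniform law is admissible with $\rho=1$. So is
$V=\sum_i(1+\rho^{-2}(1-\cos(\omega_i-z_i)))^{1/2}+\mathrm{const}$, which perturbs an arbitrary
point $z$ at scale $\rho$. If $\dim E^u=1$, one may slide each $z_j$ along $W(z_j)$ by an
independent logistic arclength of scale $\rho$. Our bounds are uniform in $z$, $w$ and $V$, so
they extend to mixtures of such laws. Mixing over $w$ produces laws with a Lebesgue density.
\end{remark}

\section{Main results}\label{s:main}

We say that the orbit has the \emph{null space property} $\mathrm{NSP}(s,K)$ if
\begin{equation}\label{NSP}
\|h_S\|_1\le\tfrac14\|h\|_1+K\sqrt s\,\|f_h\|_n\qquad
\text{for all }h\in\R^p\text{ and all }|S|\le s .
\end{equation}
We establish it for each class of networks, and then deduce the error bounds.

\subsection{Main results for expanding networks}

\begin{theorem}\label{T:exp}
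Let Assumptions \ref{A:exp}, \ref{A:lib} and \ref{A:init} hold. There is a constant $K$,
depending only on $\theta,B,q,r$ and the $\varphi_b$, with the following property. If
$1\le s\le p$ and
\begin{equation}\label{length}
n\ge K\big(s\ln(ep/s)+\ln(1/\rho)\big),
\end{equation}
then $\mathrm{NSP}(s,K)$ holds with probability at least $1-e^{-n/K}$.
\end{theorem}

\subsection{Main results for networks of hyperbolic attractors}

\begin{theorem}\label{T:hyp}
Let Assumptions \ref{A:hyp} and \ref{A:lib} hold. There are an integer $k_0$ and a number
$\varepsilon>0$, depending only on $F,\U,r$ and the $\varphi_b$, and a constant $K$, depending
also on $B$, with the following property. Under Assumptions \ref{A:weak} and \ref{A:init}, if
$1\le s\le p$ and \eqref{length} holds, then $\mathrm{NSP}(s,K)$ holds with probability at least
$1-e^{-n/K}$.
\end{theorem}

\subsection{Error bounds}

Since \eqref{NSP} is uniform in $h$, it does not matter that $c$ determines the orbit. For the
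same reason, one event serves for all the equations of the network.

\begin{corollary}\label{C:BP}
Suppose that $\mathrm{NSP}(s,K)$ holds and that $\|e\|_n\le\sigma$ in \eqref{response}. Let
$\widehat c$ minimise $\|c'\|_1$ subject to $\|y-f_{c'}\|_n\le\sigma$. Then, for every
$c\in\R^p$,
\[
\|\widehat c-c\|_1\le4\min_{|S|\le s}\|c_{S^c}\|_1+8K\sqrt s\,\sigma .
\]
In particular $\widehat c=c$ if $c$ is $s$-sparse and $\sigma=0$.
\end{corollary}

\begin{proof}
Put $h=\widehat c-c$. Then $\|f_h\|_n\le2\sigma$, and $\|\widehat c\|_1\le\|c\|_1$ gives
$\|h\|_1\le2\|h_S\|_1+2\|c_{S^c}\|_1$. Insert \eqref{NSP} and rearrange.
\end{proof}

\begin{corollary}\label{C:Lasso}
In the setting of either theorem, let $c$ be $s$-sparse. Let the $e_t$ be independent, centred,
sub-Gaussian with parameter $\sigma>0$, and independent of the orbit. Let $\widehat c$ minimise
$\|y-f_{c'}\|_n^2+2\lambda\|c'\|_1$, where $\lambda\ge8\sigma\sqrt{\ln(2p)/n}$. With probability
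at least $1-e^{-n/K}-1/(2p)$,
\[
\|f_{\widehat c}-f_c\|_n^2\le16K^2\lambda^2s,\qquad \|\widehat c-c\|_1\le8K^2\lambda s .
\]
\end{corollary}

\begin{proof}
Since $|\phi_a|\le1$, a union bound gives
$\max_a|n^{-1}\sum_te_t\phi_a(x_t)|\le\lambda/4$ with probability at least $1-1/(2p)$. Let
$h=\widehat c-c$ and let $S$ be the support of $c$. Comparing the objective at $\widehat c$ and
at $c$, and using \eqref{NSP}, we get
\[
\|f_h\|_n^2\le\tfrac\lambda2\|h\|_1+2\lambda\big(2\|h_S\|_1-\|h\|_1\big)
\le-\tfrac\lambda2\|h\|_1+4K\lambda\sqrt s\,\|f_h\|_n .
\]
Both bounds follow.
\end{proof}

\begin{remark}[Optimality]
If $l_1$ minimisation with an $n\times p$ matrix recovers all $2s$-sparse vectors, then
$n\ge s\ln(p/(4s))/\ln9$ \cite[Theorem 10.11]{FR}, and clearly $n\ge 2s$. Hence the order
$s\ln(ep/s)$ in \eqref{length} cannot be improved for recovery that is uniform over sparse
vectors, whatever the design. The initial randomness is almost free: a scale as small as
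$\rho=(s/ep)^s$ only doubles the required length.
\end{remark}

\begin{remark}[Measurement errors]
The errors in Corollary \ref{C:BP} are arbitrary, so they may include the error of a finite
difference. Errors in the states are also allowed. If each coordinate is recorded to within a
small $\eta$, the library entries change by at most $C\eta$. When $CK\eta\sqrt s\le1/8$, the
recorded library satisfies \eqref{NSP} with $3/8$ in place of $1/4$. Corollary \ref{C:BP} then
holds with doubled constants, and with $\sigma$ replaced by $\sigma+C\eta\|c\|_1$.
\end{remark}

\section{The small-ball inequality}\label{s:sb}

The library is not centred under the law of $x_t$, so $|f_h(x_t)|$ need not be comparable to
$\|h\|_2$. The right quantity is the coefficient vector obtained by re-expanding $f_h$ around
the current state. For $x\in\U^N$ we define $h^x$, indexed by all pairs $(A,b)$ with $|A|\le r$,
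by multiplying out:
\begin{equation}\label{recentre}
f_h(y)=\sum_{(A,b)}h^x_{A,b}\prod_{j\in A}\big(\varphi_{b_j}(y_j)-\varphi_{b_j}(x_j)\big).
\end{equation}
We extend $h$ by zero to the same index set.

The next definition isolates what we need from the dynamics. Let $\Omega$ be a complete
Riemannian manifold, $\nu$ a probability measure on it with a smooth positive density, and
$X_t:\Omega\to\U^N$, $t\ge0$, smooth maps. Write $\dv_\nu$ for the divergence with respect to
$\nu$.

\begin{definition}
An \emph{expanding frame} with constants $\vartheta<1$, $L\ge1$, $m_0\ge1$ is a sequence of
families $D_t=(D_{t,1},\dots,D_{t,d})$ of smooth vector fields on $\Omega$. The fields $D_{0,j}$
have length at most $1$, and the following hold everywhere and for all $t$.
\begin{itemize}
\item[(F1)] $D_{t+1,j}=\sum_iH_{t,ij}D_{t,i}$, with $\|H_t\|_*\le\vartheta$ and
$\|D_tH_t\|_*,\|D_t^2H_t\|_*\le L$.
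\item[(F2)] $[D_{t,i},D_{t,j}]=\sum_k\Gamma_{t,ijk}D_{t,k}$, with $\|\Gamma_t\|_*\le L$.
\item[(F3)] For every $h$, the arrays $J_m=D_t^m(f_h\circ X_t)$ satisfy
\[
L^{-2}\|h^{X_t}\|_2^2\le\sum_{m=0}^{m_0}\|J_m\|_2^2\le\sum_{m=0}^{m_0+3}\|J_m\|_2^2
\le L^2\|h^{X_t}\|_2^2 .
\]
\item[(F4)] The vector $\xi_0=(-\dv_\nu D_{0,j})_j$ satisfies $\|\xi_0\|_\infty\le L/\rho$ and
$\|D_0\xi_0\|_\op\le L/\rho^2$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P:sb}
Suppose that an expanding frame exists. There is $K_0$, depending only on $\vartheta,L,m_0$,
such that for every $h$ and every $n\ge K_0\ln(e/\rho)$,
\[
\nu\Big(\#\big\{t<n:\ \|h^{X_t}\|_2\le K_0|f_h(X_t)|\big\}<\frac n4\Big)\le e^{-n/K_0}.
\]
\end{proposition}

\begin{proposition}\label{P:frame}
In the setting of Theorem \ref{T:exp} or Theorem \ref{T:hyp}, let $\nu$ be the law of $\omega$.
There is an integer $\ell$ such that the maps $X_t=x_{\ell t}$ admit an expanding frame. Its
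constants and $\ell$ depend only on the quantities listed in those theorems.
\end{proposition}

\section{Examples}\label{s:ex}

\paragraph{Phase networks.} Let $m\ge2$ be an integer and consider
\[
x_{t+1,i}=m\,x_{t,i}+\sum_{j\ne i}\alpha_{ij}\sin(x_{t,j}-x_{t,i})\pmod{2\pi}.
\]
The Jacobian differs from $mI$ by at most $2\|\alpha\|_*$ in Schur norm. Hence Assumption
\ref{A:exp} holds whenever $2\|\alpha\|_*<m-1$. Take $r=2$ and let $\varphi_1,\varphi_2$ be
multiples of sine and cosine. The response $x_{t+1,i}-mx_{t,i}$ is determined by the data if
$\|\alpha\|_*<\pi$, or if the phases are recorded unwrapped. For any graph of in-degree at most
$k$, all the weights are then recovered exactly from $O(k\ln N)$ steps.

\paragraph{Polynomial networks of logistic maps.} Let $g(\zeta)=2\zeta^2-1$ be the full logistic
map on $[-1,1]$. For polynomials $u_i$, consider
\[
\zeta_{t+1,i}=g(\zeta_{t,i})+\big(1-g(\zeta_{t,i})^2\big)\,u_i(\zeta_t).
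\]
If $|u_i|<1/2$, the substitution $\zeta_i=\cos x_i$ lifts this system to the smooth torus map
\[
T_i(x)=2\arg\Big(\cos x_i\,\sqrt{1+2u_i\sin^2x_i}+\mathrm i\,\sin x_i\,\sqrt{1-2u_i\cos^2x_i}\Big).
\]
This is the doubling map when $u=0$. Assumption \ref{A:exp} therefore holds if
$\|\nabla^ku\|_*$ is below an absolute constant on $[-1,1]^N$ for $0\le k\le3$. Theorem
\ref{T:exp} applies to the monomials in $\zeta$, with independent arcsine initial values and
with the responses $\zeta_{t+1,i}$.

\paragraph{Coupled differential equations.} Let $\dot x_i=v(x_i)+u_i(x)$. Suppose that $v$ is a
polynomial vector field on $\R^q$ with a non-trivial, topologically mixing hyperbolic attractor
$\Lambda$. Let $F$ be its time-$\Delta$ map. Suppose that $\|\nabla^ku\|_*$ is small for
$k\le k_0$ when all the nodes lie in a large fixed ball. Then Gronwall's lemma and (S1), applied
to the variational equations, give Assumption \ref{A:weak}.

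The manifolds $W(z)$ are dense in $\Lambda$ \cite{Bow}. They are analytic, by the analytic
implicit function theorem applied to exponentially converging backward orbits. By Remark
\ref{R:lib}, the monomials of degree at most $k$ are admissible as soon as no non-zero
polynomial of that degree vanishes on $\Lambda$. As in \cite{TW}, this is automatic if $\Lambda$
has Hausdorff dimension greater than $q-1$. The whole vector field is then recovered from states
and velocities along one trajectory of duration $O(s\ln N)$.

\section{Conclusions and outlook}\label{s:concl}

For the networks considered here, one deterministic orbit supports sparse recovery with the same
order of observations as an optimal random design. Ergodic properties of the network play no
role. The maps may even depend on time, in which case there need not be an invariant measure.

Our hypotheses are geometric, and they do not contain those of \cite{PRS}, which allow
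discontinuous or non-uniformly expanding maps provided that mixing is known. Non-uniformly
hyperbolic systems remain open, including the Lorenz-96 model simulated in \cite{STW}. The Schur
norm also bounds the total influence of each node, which excludes strong hubs. Finally, our
constants grow rapidly with the degree of the library, and realistic values would require a
finer version of Proposition \ref{P:sb}.

\section{Proof of main results}\label{s:proofs}

\subsection{Properties of the library}

\begin{lemma}\label{L:lib}
Under Assumption \ref{A:lib}, the following hold for all $h$ and all $x\in\U^N$.
\begin{itemize}
\item[(i)] $\|h^x-h\|_1\le\|h\|_1/8$.
\item[(ii)] $\|\nabla^mf_h(x)\|_2\le C_m\|h^x\|_2$ for every $m\ge0$.
\item[(iii)] There are $m_0\ge1$ and $\gamma,\delta_0>0$, independent of $N$, such that if
$x=z+v$ with $z\in\Lambda^N$ and $\|v\|_\infty\le\delta_0$, then
\[
\sum_{m=0}^{m_0}\big\|\nabla^m_{\Omega_z}[f_h(\cdot+v)](z)\big\|_2^2\ge\gamma^2\|h^x\|_2^2 .
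\]
\end{itemize}
\end{lemma}

\begin{proof}
Write each factor of $\phi_a(y)$ as $(\varphi_b(y_j)-\varphi_b(x_j))+\varphi_b(x_j)$ and multiply
out. One term reproduces the index $a$ with coefficient $1$. The coefficients of the others have
absolute sum at most $(1+1/(10r))^r-1\le e^{1/10}-1<1/8$. This proves (i).

Now differentiate \eqref{recentre} at $y=x$, at least once in each node of a set $A$ and in no
other node. Terms that miss a node of $A$ are annihilated, and terms that contain a further node
vanish at $x$. Only the block $h^x_A=(h^x_{A,b})_b$ remains, and nothing remains if $|A|>r$. For
each $A$, at most $(qr)^m$ entries of $\nabla^mf_h(x)$ arise in this way, each bounded by
$C_m\|h_A^x\|_2$. Summing squares proves (ii).

For (iii), let $z\in\Lambda$ and $v\in\R^q$ refer for the moment to one node. Consider the
linear map
\[
\mathcal W_R(z,v):\ \alpha\longmapsto
\Big(\nabla^k_{W(z)}\Big[\sum_b\alpha_b\varphi_b(\cdot+v)\Big](z)\Big)_{1\le k\le R},
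\]
which is continuous in $(z,v)$. The compact sets
$\{(z,\alpha):\|\alpha\|_2=1,\ \mathcal W_R(z,0)\alpha=0\}$ decrease with $R$. Their intersection
is empty by Assumption \ref{A:lib}, so one of them is empty. Fix this $R$. By compactness, the
least singular value of $\mathcal W_R(z,v)$ is at least some $\gamma_0\in(0,1]$ whenever
$\|v\|_\infty\le\delta_0$.

Return to $N$ nodes and put $m_0=rR$. Given $A$, take the entries in (iii) with between $1$ and
$R$ derivatives in each node of $A$ and none elsewhere, the nodes appearing in increasing order.
By the preceding observation they form the vector
$\big(\bigotimes_{j\in A}\mathcal W_R(z_j,v_j)\big)h^x_A$. Its norm is at least
$\gamma_0^r\|h^x_A\|_2$. Different sets $A$ use different entries, so (iii) holds with
$\gamma=\gamma_0^r$.
\end{proof}

\subsection{Proof of the null space property}

We deduce Theorems \ref{T:exp} and \ref{T:hyp} from Propositions \ref{P:sb} and \ref{P:frame}.
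Fix $g\in\R^p$ and apply Proposition \ref{P:sb} to the $\lceil n/\ell\rceil$ observed states
$x_{\ell t}$. With probability at least $1-e^{-n/(\ell K_0)}$, at least $n/(4\ell)$ times satisfy
$\|g^{x_t}\|_2\le K_0|f_g(x_t)|$. On this event,
\begin{equation}\label{onevector}
\min_{t<n}\|g^{x_t}\|_2\le K_1\|f_g\|_n,\qquad K_1=2K_0\sqrt\ell .
\end{equation}

Let $m=\lceil128(1+K_1)^2s\rceil$. Let $\mathcal N$ be the set of averages of $m$ signed
coordinate vectors of $\R^p$. Then $|\mathcal N|\le\binom{2p+m}{m}\le\exp(Cs\ln(ep/s))$. If $K$
is large enough in \eqref{length}, a union bound shows that \eqref{onevector} holds for all
$g\in\mathcal N$ with probability at least $1-e^{-n/K}$. We fix such an orbit.

Let $\|h\|_1=1$. Draw $m$ indices independently with probabilities $|h_a|$, and let $g$ be the
average of the corresponding coordinate vectors, with the signs of $h$. Then $g$ has mean $h$.
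Since $|\phi_a|\le1$, both $\|g-h\|_2^2$ and $\|f_g-f_h\|_n^2$ have expectation at most $1/m$.
So some $g\in\mathcal N$ makes both at most $2/m$.

Let $t$ attain the minimum in \eqref{onevector} for this $g$. For $|S|\le s$, Lemma
\ref{L:lib}(i) and the Cauchy--Schwarz inequality give
\begin{align*}
\|h_S\|_1&\le\sqrt s\,\|h-g\|_2+\|g-g^{x_t}\|_1+\sqrt s\,\|g^{x_t}\|_2\\
&\le\tfrac18+(1+K_1)\sqrt{2s/m}+K_1\sqrt s\,\|f_h\|_n
\ \le\ \tfrac14+K_1\sqrt s\,\|f_h\|_n .
\end{align*}
By homogeneity this is \eqref{NSP}. \qed

\subsection{Proof of the small-ball inequality}

We prove Proposition \ref{P:sb}. We may assume that $h\ne0$ and $\vartheta\ge1/2$. By Lemma
\ref{L:lib}(i), $h^x\ne0$ for every $x$. In this subsection $C$ depends only on
$\vartheta,L,m_0$.

\medskip\noindent\emph{Step 1: reweighted laws remain regular.}
Let $\psi_0,\psi_1,\dots$ be any bounded smooth functions on $\Omega$ with
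\begin{equation}\label{weights}
\|D_t\psi_t\|_2\le1,\qquad\|D_t^2\psi_t\|_2\le1 .
\end{equation}
Let $\nu_t$ be the probability measure proportional to $\exp(\sum_{l<t}\psi_l)\,\nu$, and put
$\xi_{t,j}=-\dv_{\nu_t}D_{t,j}$. The product rule for the divergence and (F1) give
\[
\xi_{t+1,j}=\sum_i\big(H_{t,ij}(\xi_{t,i}-D_{t,i}\psi_t)-D_{t,i}H_{t,ij}\big).
\]
Let $a_t=\sup_\Omega\|\xi_t\|_\infty$ and $\beta_t=\sup_\Omega\|D_t\xi_t\|_\op$. Differentiate
the last identity with $D_t$, and multiply by $H_t$ to pass to $D_{t+1}$. Using (S1) and (S2) we
obtain
\[
a_{t+1}\le\vartheta(a_t+1)+L,\qquad
\beta_{t+1}\le\vartheta\big(\vartheta(\beta_t+1)+L(a_t+1)+L\big).
\]
By (F4) and induction, $a_t\le C(1+\vartheta^t/\rho)$ and
$\beta_t\le C(1+(1+t)\vartheta^t/\rho^2)$. Hence
\begin{equation}\label{beta}
\beta_t\le C\qquad\text{for all }t\ge t_0:=\lceil C\ln(e/\rho)\rceil .
\end{equation}
These constants do not depend on the choice of the $\psi_t$.

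\medskip\noindent\emph{Step 2: integration by parts.}
Fix $t\ge t_0$ and omit it from the notation. In Steps 2 and 3, $\E$ is the expectation under
$\nu_t$. On a complete manifold, an integrable vector field with integrable divergence has total
divergence zero \cite{Gaf}. The fields $D_j$ have bounded length by (F1), and $\xi$ is bounded.
Hence $\E[D_ju]=\E[\xi_ju]$ whenever $u$ and $Du$ are bounded.

Let $g:\Omega\to\R^d$ have $g$, $Dg$ and $D^2g$ bounded, and put
$\delta(g)=\sum_i(\xi_ig_i-D_ig_i)$. Then $\E[u\,\delta(g)]=\E\sum_jg_jD_ju$. Taking
$u=\delta(g)$ yields
\[
\E\,\delta(g)^2=\E\sum_{i,j}g_j\big(g_iD_j\xi_i+\xi_iD_jg_i-D_jD_ig_i\big).
\]
By (F2), $D_jD_i=D_iD_j+\sum_k\Gamma_{jik}D_k$. A second integration by parts gives
$\E[g_jD_iD_jg_i]=\E[(\xi_ig_j-D_ig_j)D_jg_i]$, which cancels the terms containing $\xi_i$.
Therefore
\begin{align}
\E\,\delta(g)^2&=\E\Big[\sum_{i,j}g_ig_jD_j\xi_i+\sum_{i,j}D_ig_j\,D_jg_i
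-\sum_{i,j,k}\Gamma_{jik}\,g_jD_kg_i\Big]\notag\\
&\le C\,\E\big[\|g\|_2^2+\|Dg\|_2^2\big],\label{bochner}
\end{align}
where we used \eqref{beta} and (S2).

\medskip\noindent\emph{Step 3: anti-concentration at one time.}
Let $J=(J_0,\dots,J_{m_0})$, and put $G=J/\|J\|_2$ with blocks $G_m=J_m/\|J\|_2$. By (F3),
$\|J\|_2>0$ and $\|D^kJ\|_2\le C\|J\|_2$ for $k\le3$. The $k$-th derivative of
$y\mapsto y/\|y\|_2$ has multilinear operator norm at most $C\|y\|_2^{-k}$ in any dimension. The
chain rule thus gives
\begin{equation}\label{Gbounds}
\|D^kG\|_2\le C\quad(k\le3),\qquad\big\|D\ln\|J\|_2\big\|_2\le C_1,
\end{equation}
for a constant $C_1\ge1$.

Fix $m<m_0$ and $\eta>0$, and write $U_\alpha$ for the entries of $U=G_m$. The convex function
$\Phi(y)=(\|y\|_2^2+\eta^2)^{1/2}$ has $\|\nabla\Phi\|_2\le1$. Its Hessian is at least
$\eta^2\Phi^{-3}I$, and hence at least $I/(3\eta)$ when $\|y\|_2\le\eta$. Integrating by parts,
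\begin{align*}
\frac1{3\eta}\,\E\big[\|DU\|_2^2\,;\,\|U\|_2\le\eta\big]
&\le\E\sum_{j,\alpha,\alpha'}\partial_\alpha\partial_{\alpha'}\Phi(U)\,D_jU_\alpha\,D_jU_{\alpha'}\\
&=\E\sum_\alpha\partial_\alpha\Phi(U)\,\delta(DU_\alpha)
\le\Big(\sum_\alpha\E\,\delta(DU_\alpha)^2\Big)^{1/2}.
\end{align*}
By \eqref{bochner} and \eqref{Gbounds} the right side is bounded. Thus
\begin{equation}\label{local}
\E\big[\|DG_m\|_2^2\,;\,\|G_m\|_2\le\eta\big]\le C_2\,\eta .
\end{equation}

Define thresholds by $\eta_{m_0}=1/(m_0+2)$ and
\[
\eta_m=\min\Big\{\frac{\eta_{m+1}}{2C_1},\ \frac{\eta_{m+1}^2}{32\,m_0C_2}\Big\},\qquad m<m_0 .
\]
We have $\sum_m\eta_m^2<1=\|G\|_2^2$. So whenever $|G_0|\le\eta_0$, there is an $m<m_0$ with
$\|G_m\|_2\le\eta_m$ and $\|G_{m+1}\|_2>\eta_{m+1}$. For this $m$, the identity
\[
DG_m=G_{m+1}-G_m\otimes D\ln\|J\|_2
\]
shows that $\|DG_m\|_2\ge\eta_{m+1}/2$. By \eqref{local}, each of these $m_0$ events has
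probability at most $4C_2\eta_m/\eta_{m+1}^2\le1/(8m_0)$. We conclude that
\begin{equation}\label{onetime}
\nu_t\big(|G_0|\le\eta_0\big)\le1/8 ,
\end{equation}
with $\eta_0$ depending only on $\vartheta,L,m_0$.

\medskip\noindent\emph{Step 4: the exponential moment.}
Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$.
Let $\chi_t=\chi(G_0/\eta_0)$, with $G_0$ taken at time $t$. By \eqref{Gbounds} there is
$\tau\in(0,1]$, depending only on $\vartheta,L,m_0$, such that $\tau\chi_t$ satisfies
\eqref{weights}. There is no circularity, because $\eta_0$ was chosen uniformly over all
weights satisfying \eqref{weights}.

Take $\psi_t=0$ for $t<t_0$ and $\psi_t=\tau\chi_t$ otherwise. By \eqref{onetime},
$\int e^{\psi_t}d\nu_t\le1+(e^\tau-1)/8\le e^{\tau/4}$ for $t\ge t_0$. By the definition of
$\nu_t$,
\[
\int\exp\Big(\tau\sum_{t_0\le t<n}\chi_t\Big)d\nu
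=\prod_{t_0\le t<n}\int e^{\psi_t}d\nu_t\le e^{\tau(n-t_0)/4}.
\]
Let $n\ge2t_0$. By Markov's inequality, $\sum_{t_0\le t<n}\chi_t<(n-t_0)/2$ with probability at
least $1-e^{-\tau n/8}$. On this event at least $n/4$ times have $\chi_t<1$. At each of them
$|G_0|>\eta_0/2$, so (F3) gives $|f_h(X_t)|\ge\eta_0\|h^{X_t}\|_2/(2L)$. \qed

\subsection{Construction of the frame for expanding networks}

We prove Proposition \ref{P:frame} in the first setting, with $\ell=1$ and $\Omega=\T^d$. Each
$X_t$ is a local diffeomorphism. Let $D_t$ be the pull-back of the coordinate fields by $X_t$,
so that $D_t(g\circ X_t)=(\nabla g)\circ X_t$. These fields commute, which gives (F2).

The relation in (F1) holds with $H_t=(\nabla T_t)^{-1}\circ X_t$. Differentiating the inverse
and using (S1), we find $\|D_tH_t\|_*\le B$ and $\|D_t^2H_t\|_*\le2B^2+B$. Condition (F3) is
Lemma \ref{L:lib}(ii)--(iii) with $v=0$. Finally $\xi_0=\nabla V$, so (F4) is Assumption
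\ref{A:init}. \qed

\subsection{Construction of the frame for networks of hyperbolic attractors}

We show that the image of $\Omega$ stays close, together with its derivatives, to a product of
unstable manifolds. This is the graph transform argument of \cite{HPS}, carried out in the Schur
norm so that the constants are independent of $N$.

Let $m_0$ be as in Lemma \ref{L:lib} and put $k_0=m_0+3$. For $z\in\Lambda^N$ define
\[
\bar P(z)=(\bar P^{(m)}(z))_{1\le m\le k_0},\qquad
\bar P^{(m)}(z)=(\nabla^m_{\Omega_z}\mathrm{id})(z).
\]
Thus $\bar P^{(1)}(z)$ is the orthogonal projector onto $\bigoplus_jE^u(z_j)$. An entry of
$\bar P^{(m)}$ vanishes unless all its indices belong to one node. Hence $\bar P$ is bounded and
uniformly continuous from $\|\cdot\|_\infty$ to $\|\cdot\|_*$, uniformly in $N$.

\medskip\noindent\emph{Step 1: choice of $\ell$.}
Consider the block-diagonal matrices
\[
\bar M=\nabla\mathbf F^\ell(z)\,\bar P^{(1)}(z),\qquad \bar H=\bar M^+,\qquad
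\bar E=\big(I-\bar P^{(1)}(\mathbf F^\ell z)\big)\nabla\mathbf F^\ell(z).
\]
Assumption \ref{A:hyp} gives $\|\bar H\|_*\le C\mu_2^{-\ell}$. The blocks of $\bar E$ vanish on
$E^u$, and the angle between $E^u$ and $E^{cs}$ is bounded below, so
$\|\bar E\|_*\le C\mu_1^\ell$. Fix $\ell$ such that, for all $z$,
\begin{equation}\label{ell}
\|\bar H\|_*\le1/4,\qquad\|\bar E\|_*\|\bar H\|_*\le1/8 .
\end{equation}

The open sets $F^k(\U)$ shrink to $\Lambda$, and $F$ maps the closure of each into the set
itself. So, given $\delta>0$, we can choose $\varepsilon\le\delta$ such that every node stays
within $\delta$ of $\Lambda$ at all times.

Let $X_t=x_{\ell t}$, and write $X_{t+1}=\mathcal T_t(X_t)$, where $\mathcal T_t$ is a
composition of $\ell$ of the maps \eqref{model}. For each $\omega$ choose $z_t\in\Lambda^N$ with
$\|X_t-z_t\|_\infty\le\delta$ and $z_0=\omega$. We never differentiate $z_t$. Put
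\[
\mathbf a_t=(\nabla^k\mathcal T_t(X_t))_{1\le k\le k_0},\qquad
\bar{\mathbf a}(z)=(\nabla^k\mathbf F^\ell(z))_{1\le k\le k_0}.
\]
Norms of such tuples are maxima over their components. Assumption \ref{A:weak}, the chain rule
and (S1) give
\begin{equation}\label{close}
\|\mathbf a_t-\bar{\mathbf a}(z_t)\|_*\le C\delta,\qquad
\|z_{t+1}-\mathbf F^\ell z_t\|_\infty\le C\delta .
\end{equation}

\medskip\noindent\emph{Step 2: the recursion.}
Suppose that $X_t$ is an immersion. Let $P^{(1)}_t$ be the orthogonal projector onto the range
of $dX_t$. Define $D_t$ by $D_tX_t=P_t^{(1)}$, and put $P_t^{(m)}=D_t^mX_t$ and
$P_t=(P_t^{(m)})_{1\le m\le k_0}$. At time $0$ we have $D_0=\nabla_\Omega$ and
$P_0=\bar P(z_0)$.

By \eqref{ell}, the spectrum of $\bar M\bar M^\top$ lies in $\{0\}\cup[16,C]$. Fix a circle that
encloses $[16,C]$ but not $0$, and set
\[
\mathcal P(M)=\frac1{2\pi\mathrm i}\oint(\zeta-MM^\top)^{-1}d\zeta,\qquad
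\mathcal H(M)=\frac{M^\top}{2\pi\mathrm i}\oint\zeta^{-1}(\zeta-MM^\top)^{-1}d\zeta .
\]
At $M=\bar M$ the resolvent is block diagonal, so its Schur norm is at most $C$ on the circle.
By (S1) and the Neumann series, the resolvent is bounded and analytic on a Schur ball around
$\bar M$ whose radius is independent of $N$.

Let $M_t=\nabla\mathcal T_t(X_t)P_t^{(1)}$. Suppose that $\delta$ and
$\|P_t-\bar P(z_t)\|_*$ are small for all $\omega$. Orthogonal projectors at operator distance
less than $1$ have the same rank. Hence $\mathcal P(M_t)$, $\mathcal P(\bar M(z_t))$,
$\bar P^{(1)}(z_t)$ and $P_t^{(1)}$ all have the same rank. The range of $\mathcal P(M_t)$ lies
in that of $M_t$, whose rank is at most that of $P_t^{(1)}$, so the two ranges coincide. It
follows that $X_{t+1}$ is an immersion, and that
\begin{equation}\label{rec}
P_{t+1}^{(1)}=\mathcal P(M_t),\qquad D_{t+1,j}=\sum_iH_{t,ij}D_{t,i},\qquad
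H_t=\mathcal H(M_t)=M_t^+ .
\end{equation}

Now apply $D_{t+1}$ repeatedly to $\mathcal P(M_t)$. We use \eqref{rec} and the rules
\[
D_tP_t^{(k)}=P_t^{(k+1)},\qquad
D_t[\nabla^k\mathcal T_t(X_t)]=\nabla^{k+1}\mathcal T_t(X_t)\cdot P_t^{(1)},\qquad
D_tR=R\,D_t(M_tM_t^\top)\,R,
\]
where $R$ is the resolvent. The outcome is an identity
\[
P_{t+1}=\mathcal R(\mathbf a_t,P_t).
\]
Each component of $\mathcal R$ is a finite sum of contour integrals, whose form does not depend
on $N$. Each integrand is built from the arguments of $\mathcal R$ and from resolvents by
successive contractions in one index. By (S1), the first two derivatives of $\mathcal R$ are
therefore bounded in Schur norm on a fixed ball around $(\bar{\mathbf a}(z),\bar P(z))$,
uniformly in $z$ and $N$.

The same computation applies to the map $\mathbf F^\ell$, which sends $\Omega_z$ onto
$\Omega_{\mathbf F^\ell z}$. It gives
\begin{equation}\label{fixed}
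\mathcal R\big(\bar{\mathbf a}(z),\bar P(z)\big)=\bar P(\mathbf F^\ell z).
\end{equation}

\medskip\noindent\emph{Step 3: contraction.}
The $m$-th component of $\mathcal R$ involves only $P^{(1)},\dots,P^{(m)}$. So the derivative of
$\mathcal R$ with respect to $P$ is block triangular. We compute its diagonal blocks at the
point in \eqref{fixed}.

First-order perturbation of a spectral projector shows that the derivative of $\mathcal P$ at
$\bar M$, in the direction $\dot M$, is $Z+Z^\top$ with
$Z=(I-\mathcal P(\bar M))\dot M\bar H$. The first diagonal block is therefore
\[
Y\longmapsto\bar EY\bar H+(\bar EY\bar H)^\top .
\]
For $m\ge2$, the array $P_t^{(m)}$ appears in $P_{t+1}^{(m)}$ only when all $m-1$ derivatives
fall on one factor $P_t^{(1)}$ of $\mathcal P(M_t)$. So the $m$-th diagonal block acts by the
same formula on the first two indices, and contracts each remaining index with $\bar H$. By
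\eqref{ell}, all the diagonal blocks have norm at most $1/4$. The other blocks are bounded by
$C$.

Consequently, for a small fixed $\kappa>0$, the derivative has norm at most $1/3$ with respect to
$|Y|=\sum_m\kappa^m\|Y^{(m)}\|_*$. The bound on second derivatives and \eqref{fixed} then give,
on a smaller fixed ball,
\[
\big|\mathcal R(\mathbf a,P)-\bar P(\mathbf F^\ell z)\big|
\le\tfrac12\big|P-\bar P(z)\big|+C\|\mathbf a-\bar{\mathbf a}(z)\|_* .
\]
Let $\Delta_t=\sup_\omega|P_t-\bar P(z_t)|$, so that $\Delta_0=0$. By \eqref{close} and the
uniform continuity of $\bar P$,
\[
\Delta_{t+1}\le\Delta_t/2+\varpi(\delta)
\]
as long as $\Delta_t$ is small. Here $\varpi$ is independent of $N$, and $\varpi(\delta)\to0$ as
$\delta\to0$. For small $\delta$, induction shows that every $X_t$ is an immersion and that
\begin{equation}\label{jets}
\Delta_t\le2\varpi(\delta)\qquad\text{for all }t .
\end{equation}
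In particular $\|P_t\|_*\le C$.

\medskip\noindent\emph{Step 4: verification of the four conditions.}
By \eqref{ell}, \eqref{close} and \eqref{jets}, $\|H_t\|_*\le1/2$ for small $\delta$. The arrays
$D_tH_t$ and $D_t^2H_t$ are expressions of the type described in Step 2, so they are bounded.
This proves (F1).

Since $X_t$ is an immersion, every vector field $Z$ on $\Omega$ equals
$\sum_k(ZX_t)_k\,D_{t,k}$. So (F2) holds with
$\Gamma_{t,ijk}=(D_{t,i}D_{t,j}X_t-D_{t,j}D_{t,i}X_t)_k$, and
$\|\Gamma_t\|_*\le2\|P_t^{(2)}\|_*$.

The Riemannian divergence of $D_{0,j}$ is $\sum_iD_{0,i}P^{(1)}_{0,ij}$. Hence
$\xi_{0,j}=D_{0,j}V-\sum_iD_{0,i}P^{(1)}_{0,ij}$. Condition (F4) now follows from Assumption
\ref{A:init} and the bounds on $P_0^{(2)}$ and $P_0^{(3)}$.

Finally, let $m\le k_0$. By the chain rule, $J_m=D_t^m(f_h\circ X_t)$ is a sum, of a form
depending only on $m$, of arrays $\nabla^kf_h(X_t)$ contracted with
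$P_t^{(m_1)},\dots,P_t^{(m_k)}$. By (S2) and Lemma \ref{L:lib}(ii),
$\|J_m\|_2\le C\|h^{X_t}\|_2$. For the same reason, replacing $P_t$ by $\bar P(z_t)$ changes
$J_m$ by at most $C\Delta_t\|h^{X_t}\|_2$. After this replacement, the sum equals
\[
\nabla^m_{\Omega_{z_t}}\big[f_h(\cdot+X_t-z_t)\big](z_t).
\]
If $\delta\le\delta_0$, Lemma \ref{L:lib}(iii) and \eqref{jets} therefore give
\[
\Big(\sum_{m\le m_0}\|J_m\|_2^2\Big)^{1/2}\ge\big(\gamma-C\varpi(\delta)\big)\|h^{X_t}\|_2 .
\]
We fix $\delta$ so small that $C\varpi(\delta)\le\gamma/2$, and then $\varepsilon$ as in Step 1.
This proves (F3) and completes the proof of Proposition \ref{P:frame}. \qed

\end{document}
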